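\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wind}{wind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Floer Cohomology of Tori in Link Surgery Manifolds]
{A Short Computation of Floer Cohomology for Lagrangian Tori in Link Surgery Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Knapp's theorem on the Floer cohomology of Lagrangian tori in Fintushel--Stern link surgery manifolds. We construct one almost complex structure for which the argument principle rules out every nonconstant pseudoholomorphic disc and strip. The fiber sum is never degenerated, and the manifolds glued to the link exterior play no role.
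\end{abstract}

\maketitle

\section{Introduction}

Two Lagrangian tori in a closed symplectic $4$-manifold $X$ can be equivalent in several senses. In increasing order of strength, they may be
\begin{itemize}
\item smoothly isotopic;
\item Lagrangian isotopic, that is, joined by a path of embedded Lagrangian tori;
\item related by a symplectic, or by a Hamiltonian, isotopy of $X$. These last two notions agree when $H^1(X;\R)=0$.
\end{itemize}

The link surgery manifolds $X_L$ of Fintushel and Stern \cite{FS1} are a good place to compare these relations. When the link $L$ is fibered, each simple closed curve $\gamma$ on the fiber gives a Lagrangian torus $S^1\times\gamma$ in $X_L$. Among such tori, Vidussi \cite{Vidussi} and Fintushel and Stern \cite{FS2} found infinite families that are homologous but not smoothly isotopic.

In \cite{Seidel}, Seidel used Floer cohomology to separate smoothly isotopic Lagrangian spheres. In \cite{Knapp}, Knapp did the same for the tori above. His main theorem \cite[Theorem 3.5]{Knapp} says that if $\gamma_0$ and $\gamma_1$ cross exactly once, then the tori $L_k=S^1\times\gamma_k$ satisfy
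\[
HF(L_k,L_k)\cong H^*(T^2)\otimes\Lambda,\qquad
HF(L_0,L_1)\cong H^*(S^1)\otimes\Lambda .
\]
His is the only earlier proof we know of. It first excludes discs and strips before the fiber sum is taken, by computing relative homotopy groups and the fundamental group of a path space. It transfers this to $X_L$, one relative homology class at a time, using the degeneration of Ionel and Parker \cite{IP}, Gromov compactness, and the behavior of the limit curve along the singular locus. It ends with Po\'zniak's theorem \cite{Poz} and a spectral sequence.

We prove the same theorem (Theorem~\ref{thm:main}) without any of these steps. We work in $X_L$ itself, with a single almost complex structure, and treat all homology classes at once. The idea is that of the Riemann--Hurwitz formula. The part of a pseudoholomorphic disc lying over the link exterior is planar, yet it behaves like a branched cover of the fiber, which has positive genus. The monodromy prevents us from projecting to the fiber, but we can still pull back a $1$-form and count its zeros. From Floer theory we quote only the definition and invariance of the groups.

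The count is adapted from Hofer, Wysocki and Zehnder \cite{HWZ}, who count the zeros of the projection to the contact planes of the derivative of a curve in a symplectization. Choosing one almost complex structure with no discs is also a familiar device. See for instance \cite{AS}, where it comes from a dimension count for Lagrangians of Maslov class zero.

\section{Construction}\label{sec:construction}

The setting is that of \cite[\S2]{Knapp}. Let $L\subset S^3$ be a fibered link, and let $M=M_L$ be the result of surgery on $L$ with the framing given by the fiber. There is a fibration $t\colon M\to\R/\Z$ with closed connected fibers, whose genus $g$ is assumed to be at least $1$. Give $S^1\times M$ the symplectic form
\[
\omega=d\theta\wedge dt+\sigma ,
\]
where $\sigma$ is a closed $2$-form on $M$ restricting to an area form on each fiber. (In \cite{Knapp}, $\sigma=*dt$ for a metric making $t$ harmonic.) We orient the plane bundle $V=\ker dt\subset TM$ by $\sigma$. Fix simple closed curves $\gamma_0,\gamma_1\subset t^{-1}(0)$ that meet transversely in a single point. The Lagrangian tori $L_k=S^1\times\gamma_k$ then intersect cleanly in a circle.

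The meridians $m_1,\dots,m_n$ of $L$ are disjoint sections of $t$ missing $\gamma_0\cup\gamma_1$. The manifold $X_L$ is the symplectic sum \cite{Gompf} of $S^1\times M$ with closed symplectic $4$-manifolds $X_k$, in which $S^1\times m_k$ is matched with a square zero symplectic torus $F_k\subset X_k$. It is simply connected when all the $X_k\setminus F_k$ are.

A \emph{tube} around a section of $t$ is a closed tubular neighborhood with coordinates $(z,t)$, $|z|\le 2$, where $z=x+iy$ vanishes on the section and is an oriented coordinate on each fiber. Let $N$ be a union of disjoint tubes around the $m_k$, missing $\gamma_0\cup\gamma_1$, with the sum formed inside $S^1\times\{|z|<1\}$. For $1\le r<2$ put
\[
W_r=S^1\times\bigl(M\setminus\{p\in N:|z(p)|<r\}\bigr).
\]
Thus $X_L$ contains $(W_1,\omega)$, and this is all we use about it. From now on \emph{$X$ is any closed symplectic $4$-manifold containing $(W_1,\omega)$}.

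A regular neighborhood $R$ of $\gamma_0\cup\gamma_1$ in the fiber is a torus with one hole. Embed it in $\C/(\Z+i\Z)$, preserving orientation, so that $\gamma_0$ is the real circle and $\gamma_1$ is the imaginary circle. Thicken it to a neighborhood $U=R\times[-\delta,\delta]\subset M$ disjoint from $N$. Then $U$ also has coordinates $(z,t)$, with $z$ defined up to translation. All these coordinates are understood to extend slightly beyond their closed domains.

The following lemma extends $dz$ over $M$ with only positive zeros.

\begin{lemma}\label{lem:form}
After multiplying $z$ on each tube of $N$ by a power of $e^{2\pi it}$, there are a complex structure $j$ on $V$ inducing its orientation, a vector field $\mu$ on $M$ with $dt(\mu)=1$, and a complex valued $1$-form $\alpha$ on $M$ such that:
\begin{enumerate}
\item[(a)] $\alpha(\mu)=0$, and $\alpha(jv)=i\alpha(v)$ for $v\in V$;
\item[(b)] $\alpha=dz$ on $U\cup N$;
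\item[(c)] the zero set $B$ of $\alpha$ is a finite union of disjoint sections, and on tubes around them $\alpha=hz\,dz$ with $h$ smooth and nowhere zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $M\setminus(U\cup N)$, and let $\kappa\in H^2(Y,\partial Y;\Z)$ be minus the Euler class of $V$ relative to $\partial_x$. We first find a union $B$ of disjoint sections inside $Y$, cooriented by $V$, which is Poincar\'e dual to $\kappa$.

If $g=1$, identify the whole fiber with $\C/(\Z+i\Z)$. The monodromy is isotopic to a linear map, so it preserves the homotopy class of the nowhere zero field $\partial_x$. Hence $\partial_x$ extends from $U$ to a nowhere zero section of $V$ over $M$. After the permitted change of $z$, this section is homotopic to $\partial_x$ over $N$. So $\kappa=0$, and we take $B=\emptyset$.

If $g\ge2$, let $P=Y\cap t^{-1}(\frac12)$. As $\partial_x$ has no zeros on the discs removed from this fiber, $\kappa[P]=2g-2>0$. The levels $t=\pm\delta$ cut $Y$ into two products, one with fiber $P$ and one with the connected fiber obtained by deleting $R$. So $Y$ contains a section $s$, and by Mayer--Vietoris $H_1(Y)$ is generated by $s$ and the loops in $P$. The dual of $\kappa$ is therefore $(2g-2)[s]+[\ell]$ for some loop $\ell$ in $P$. To obtain $B$, take $2g-2$ copies of $s$, let one of them run around $\ell$ as $t$ passes $\frac12$, and perturb them to be disjoint.

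Now take small tubes around $B$, and choose $j$ and $\mu$ equal to $i$ and $\partial_t$ in the coordinates of $U$ and of all the tubes. The bundle $K$ of complex linear forms on $V$, trivialized near $\partial Y$ by $dz$, has relative Chern class $\kappa$. So does the line bundle associated with $B$: it has a section which is given by $z$ near $B$ and has no other zeros, and we trivialize it near $\partial Y$ by that section. Line bundles trivialized near $\partial Y$ are classified by their relative Chern classes. The section therefore corresponds to a section $\alpha$ of $K$, equal to $dz$ near $\partial Y$ and to $hz\,dz$ near $B$. Extend it by $dz$ over $U\cup N$, and make it a $1$-form by setting $\alpha(\mu)=0$.
\end{proof}

Near every point of $M$ there are smooth $1$-forms $\eta,\eta'$ with
\begin{equation}\label{eq:dalpha}
d\alpha=\eta\wedge\alpha+\eta'\wedge\bar\alpha .
\end{equation}
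Away from $B$ this holds because $dt,\alpha,\bar\alpha$ is a coframe. Near $B$ we have $d\alpha=(dh/h)\wedge\alpha$.

We can now define the almost complex structure. The plane field $H$ on $S^1\times M$ spanned by $\partial_\theta$ and $\mu$ is symplectic, since $\omega(\partial_\theta,\mu)=1$. Its symplectic complement $H^\omega$ lies in $\ker dt$, where $\omega=\sigma$. Hence projection to $M$ identifies $(H^\omega,\omega)$ with $(V,\sigma)$. Put
\[
J\partial_\theta=\mu,\qquad J\mu=-\partial_\theta,\qquad J|_{H^\omega}=j .
\]
Then $J$ is compatible with $\omega$, and the pullback of $\alpha$ to $S^1\times M$ satisfies $\alpha\circ J=i\alpha$. Restrict $J$ to $W_1$ and extend it in any way to a compatible almost complex structure on $X$.

\section{Calculation of Floer Cohomology}

As in \cite{Knapp}, Floer cohomology is that of Fukaya, Oh, Ohta and Ono \cite{FOOO}. Its coefficient ring $\Lambda$ is the universal Novikov ring over $\Q$, with the energy parameter inverted. We recall its general properties for closed spin Lagrangians $L',L''$ that intersect cleanly, allowing $L'=L''$. See \cite[\S\S3.5--3.7, 4.6, 5.3, 8.8]{FOOO}.
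\begin{enumerate}
\item[(F1)] The groups are defined once each Lagrangian has a bounding cochain. If a Lagrangian bounds no nonconstant stable $J$-holomorphic disc, then $0$ is a bounding cochain.
\item[(F2)] With zero bounding cochains, the Floer complex consists of the cochains of $L'\cap L''$ with coefficients in $\Theta\otimes\Lambda$. Its differential is the ordinary one, up to sign, plus terms defined by moduli spaces of nonconstant stable $J$-holomorphic strips (discs, if $L'=L''$). The local system $\Theta$ has holonomy $\pm1$ and is trivial for a spin Lagrangian paired with itself. Changing one spin structure by a mod $2$ class twists $\Theta$ by the restriction of that class.
\item[(F3)] A change of $J$, or a Hamiltonian isotopy of either Lagrangian, carries bounding cochains to bounding cochains and preserves the groups. In particular, the group is zero if a Hamiltonian diffeomorphism moves $L''$ off $L'$.
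\end{enumerate}

We regard a Floer strip for $L_0,L_1$ as a continuous map of the closed disc. It is smooth and $J$-holomorphic away from two boundary points, its \emph{corners}, and it sends the two arcs between them to $L_0$ and to $L_1$.

\begin{lemma}\label{lem:nocurves}
Let $J$ be as in Section~\ref{sec:construction}. The following $J$-holomorphic curves in $X$ are all constant: spheres that meet $L_0\cup L_1$, discs with boundary on $L_0$ or on $L_1$, and Floer strips for $L_0,L_1$.
\end{lemma}

\begin{proof}
Let $u\colon C\to X$ be such a curve. By Sard's theorem, choose a regular value $r\in(1,2)$ of $|z\circ u|$, where $z$ is the coordinate on $W_1\cap(S^1\times N)$. Let $S$ be the component of $u^{-1}(W_r)$ containing $\partial C$ or, for a sphere, containing a chosen point that maps to $L_0\cup L_1$. Then $S$ is $C$ with finitely many open discs removed. We call the boundaries of these discs the \emph{holes}. Since $\alpha\circ J=i\alpha$, the form $u^*\alpha$ has type $(1,0)$, and
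\[
q=(u^*\alpha)^2
\]
is a quadratic differential on $S$, smooth away from the corners. Wherever $\alpha=dz$, the function $w=z\circ u$ is holomorphic and $q=(dw)^2$.

\smallskip
\emph{The holes.} Along a hole $c$ we have $|w|=r$ and $dw\ne0$, so $w|_c$ is a covering of the circle $|z|=r$. Orient $c$ as the boundary of $S$. The covering has negative degree, because $w$ preserves orientation and sends the side of $c$ lying in $S$ to $|z|\ge r$. Thus, for a nowhere zero tangent field $\tau$ along $c$,
\begin{equation}\label{eq:hole}
\wind_c q(\tau,\tau)=2\deg(w|_c)\le-2 .
\end{equation}

\smallskip
\emph{The interior.} Write $u^*\alpha=f\,d\zeta$ in a local holomorphic coordinate. Pulling back \eqref{eq:dalpha} gives
\[
\partial f/\partial\bar\zeta=af+a'\bar f
\]
with $a,a'$ smooth. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, a solution of such an equation is locally the product of a holomorphic function and a continuous nowhere zero function. So either $q\equiv0$ on $S$, or the interior zeros of $q$ are isolated and have positive order. Here the order is the local winding number. Suppose for now that $q\not\equiv0$.

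\smallskip
\emph{The boundary.} Near a point of $\partial C$, the map $u$ takes values in $S^1\times U$. For a suitable branch of $z$, the function $w$ is real on the arcs sent to $L_0$ and imaginary on the arcs sent to $L_1$. If the point is not a corner, $w$ extends holomorphically across $\partial C$ by Schwarz reflection, and so does $q$. At a corner, $v=w^2$ is real on both arcs and extends holomorphically. If it vanishes there to order $k\ge1$, then $q=(dv)^2/4v$ has order $k-2\ge-1$.

\smallskip
\emph{The count.} Let $\widehat S$ be the double of $S$ along $\partial C$, or $S$ itself if $C$ is a sphere. It is a sphere with some number $b\ge0$ of holes. Extend $q$ to the second half by reflection and complex conjugation, which together preserve orders and the winding numbers \eqref{eq:hole}. Then $q$ has finitely many zeros and at most two poles, both simple. The argument principle for quadratic differentials, that is, the Poincar\'e--Hopf formula, gives
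\begin{equation}\label{eq:count}
\sum_{p\in\widehat S}\ord_p q
=-2\chi(\widehat S)+\sum_c\wind_c q(\tau,\tau)
\le-2(2-b)-2b=-4 .
\end{equation}
But the left side is at least $-2$. This contradiction shows that $q\equiv0$.

\smallskip
As $q$ is nonzero along any hole, there are no holes and $S=C$. Moreover $u$ is tangent to $H$. Indeed $H=\ker\alpha$ away from $S^1\times B$, while near $S^1\times B$ we have $H=\ker dz$, and $u^*(z\,dz)=0$ makes $z\circ u$ locally constant. Since $J\partial_\theta=\mu$, the map $(\theta+it)\circ u$ is holomorphic, and it lifts to $\C$ because $C$ is simply connected. The imaginary part of the lift is continuous on $C$, harmonic inside, and integer valued, hence constant, on $\partial C$. By the maximum principle the lift is constant. As $d\theta,dt$ is a coframe for $H$, we get $du=0$.
\end{proof}

We now fix two choices left implicit in \cite{Knapp}. The circle $L_0\cap L_1$ is nonzero in $H_1(L_1;\Z/2)$, so by (F2) we may and do choose spin structures making $\Theta$ trivial. We write $HF$ for the groups defined by $J$ and the zero bounding cochains. For any other compatible almost complex structure, we use the bounding cochains that (F3) supplies.

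\begin{theorem}\label{thm:main}
Let $X$ be a closed symplectic $4$-manifold containing $(W_1,\omega)$. Then $L_0$ and $L_1$ are unobstructed in $X$, and
\[
HF(L_0,L_0)\cong HF(L_1,L_1)\cong H^*(T^2)\otimes\Lambda,
\qquad
HF(L_0,L_1)\cong H^*(S^1)\otimes\Lambda .
\]
\end{theorem}

\begin{corollary}\label{cor:isotopy}
The tori $L_0$ and $L_1$ are not Hamiltonian isotopic in $X$. If $H^1(X;\R)=0$, they are not symplectically isotopic.
\end{corollary}

Taking $X=X_L$ gives Theorem 3.5 and Corollary 3.6 of \cite{Knapp}, and taking $X=S^1\times M_L$ gives Theorem 3.3 and Corollary 3.4. We have dropped the hypothesis that the Maslov classes are even, which holds for all orientable Lagrangians.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a stable $J$-holomorphic disc or strip. By Lemma~\ref{lem:nocurves}, its disc and strip components are constant, with values in $L_0\cup L_1$. The spheres attached to them meet $L_0\cup L_1$, so they are constant too, and so on along each tree of spheres. Thus the whole stable map is constant. By (F1), zero is a bounding cochain on each torus. By (F2), the three Floer complexes are the ordinary cochain complexes of $L_0$, $L_1$ and $L_0\cap L_1\cong S^1$ with coefficients in $\Lambda$.
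\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isotopy}]
Let $\gamma_0'\subset R$ be a parallel copy of $\gamma_0$, disjoint from $\gamma_0$ and crossing $\gamma_1$ once, and put $L_0'=S^1\times\gamma_0'$. The theorem applied to $\gamma_0',\gamma_1$ gives $HF(L_0',L_1)\neq0$. A Hamiltonian diffeomorphism taking $L_1$ to $L_0$ would move $L_1$ off $L_0'$, contradicting (F3).
\end{proof}

\section{Example}

The following is a one-component version of the example in \cite[\S4]{Knapp}. Let $L$ be the trefoil. Then $M$ is the mapping torus of
\[
A=\begin{pmatrix}1&1\\-1&0\end{pmatrix}
\]
acting on $\R^2/\Z^2$, and we take the meridian to be the orbit of the origin. Let $\gamma_0$ be the horizontal circle at height $\frac12$, and let $\gamma_1=A\gamma_0$. These curves have directions $(1,0)$ and $(1,-1)$, so they cross once. Carrying $\gamma_0$ once around the mapping torus moves it to $\gamma_1$ through curves that lie on fibers and miss a thin tube around the meridian. Their products with $S^1$ form a Lagrangian isotopy from $L_0$ to $L_1$ in $W_1$. Sum with an elliptic surface $E(n)$, $n\ge1$, along a regular fiber. The result is simply connected, so by Corollary~\ref{cor:isotopy} the two tori are Lagrangian isotopic but not symplectically isotopic in it.

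The example also shows why the number of corners matters in Lemma~\ref{lem:nocurves}. Cutting the fiber along $\gamma_0\cup\gamma_1$ gives a square in $S^1\times M$, which Knapp observes can be made pseudoholomorphic. On the double of this square, $dz^2$ has four simple poles and no zeros, so equality holds in \eqref{eq:count}. A strip has only two corners and cannot supply these poles.

\end{document}
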